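\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\PI}{\operatorname{PI-deg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yl}{\oh_q(Y_{\lambda})}
\newcommand{\gr}{\oh_q(G_{m,n}(\K))}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The PI degree of quantum Schubert varieties\\ at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

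\begin{document}
\maketitle

\begin{abstract}
We compute the PI degree of every quantum Schubert variety in the Grassmannian, and of every partition subalgebra of quantum matrices, over any field and at a root of unity of any order. Bell, Launois and Rogers treated odd orders, and for Schubert varieties their argument also excludes orders with a small prime factor. We show that the invariant factors of the matrix of a diagram are $1$, $2$ or $4$, and we find their multiplicities. We also answer a question of these authors about the kernel of this matrix.

These results come from a formula for the skew-symmetric matrix of a sequence of real roots. The same formula gives the PI degree of quantum Schubert varieties in all partial flag varieties of symmetrisable Kac--Moody type, again at every root of unity.
\end{abstract}

\section{Introduction}

Most quantised coordinate rings become finite over their centres when the parameter is a root of unity. Their PI degree is then the largest dimension of an irreducible representation over an algebraically closed field. It is usually computed for roots of unity of odd order prime to a list of bad primes. The purpose of this article is to compute it for quantum Schubert varieties with no such restriction.

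Throughout, $\K$ is a field and $q\in\K^*$ is a primitive $\ell^{\mathrm{th}}$ root of unity, $\ell\ge1$. For $1\le m<n$, the quantum Grassmannian $\gr$ is generated by the maximal quantum minors $\gamma=[\gamma_1<\dots<\gamma_m]$ of the algebra of $m\times n$ quantum matrices. Factoring out the minors $\alpha\not\geq\gamma$ (for the componentwise order) gives the quantum Schubert variety $\gr_\gamma$ of Lenagan and Rigal \cite{LR}. The partition $\lambda$ associated to $\gamma$ is given by $\lambda_i=n-m+i-\gamma_i$. We assume that $\lambda$ is not empty, since otherwise $\gr_\gamma$ is commutative. The partition subalgebra $\yl$ is generated by the entries of the quantum matrix that lie in the Young diagram $Y_\lambda$.

Bell, Launois and Rogers \cite{BLR} reduced the PI degrees of $\yl$ and $\gr_\gamma$ to the invariant factors of a skew-symmetric matrix $M_\lambda$ and of its extension $M_\lambda^E$ by the vector $\one=(1,\dots,1)^T$. They showed that the invariant factors of $M_\lambda$ are powers of $2$, which gives $\PI(\yl)$ for odd $\ell$. For $\gr_\gamma$, their argument needs in addition that every prime factor of $\ell$ exceeds the smaller of the numbers of rows and columns of $Y_\lambda$. Their answer depends on whether $\ker M_\lambda\subseteq\one^\perp$, and they ask for a characterisation of this condition in terms of $\gamma$ or $\lambda$. For even $\ell$, formulas were known for square and rectangular quantum matrices and for quantum determinantal rings \cite{JZ,JJ,JP}.

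Our answers are read off from one permutation. Let $\gamma'_1<\dots<\gamma'_{n-m}$ be the complement of $\gamma$ in $\{1,\dots,n\}$, and set, in one-line notation,
\[
\tau_\gamma=[\gamma'_1\ \cdots\ \gamma'_{n-m}\ \gamma_1\ \cdots\ \gamma_m]\in S_n .
\]
\emph{We disregard the fixed points of $\tau_\gamma$.} Among its other cycles, let $r$ have even length and $r'$ have odd length. (The former are called odd cycles in \cite{BLR}.) Let $Y_\lambda$ have $N$ boxes, $L_{\rm row}$ non-empty rows and $L_{\rm col}$ non-empty columns. Put
\begin{equation}\label{eq:uf}
L=L_{\rm row}+L_{\rm col},\qquad
u=\Big\lfloor\frac{L-1}{2}\Big\rfloor,\qquad
f=\max\Big\{0,\Big\lfloor\frac{r'-1}{2}\Big\rfloor\Big\}.
\end{equation}

\begin{maintheorem}\label{A}
The matrix $M_\lambda$ has $(N-r)/2$ pairs of nonzero invariant factors. Of these, $u$ equal $1$, $f$ equal $4$, and the others equal $2$. Moreover,
\begin{equation}\label{eq:A}
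\PI(\yl)=
\begin{cases}
\ell^{\frac{N-r}{2}} & \text{if $\ell$ is odd};\\
2^{u}\,(\ell/2)^{\frac{N-r}{2}} & \text{if }\ell\equiv2 \pmod 4;\\
2^{u-f}\,(\ell/2)^{\frac{N-r}{2}} & \text{if }\ell\equiv0\pmod 4.
\end{cases}
\end{equation}
\end{maintheorem}

For Schubert varieties, the cycle type is not enough. If a cycle $C$ has odd length, let $m_C$ be the number of elements of $\gamma$ in $C$. If $C$ has even length, count the elements of $\gamma$ in the odd positions of $C$ and those in the even positions, and let $a_C\geq0$ be the difference of the two counts. Let $g$ be the greatest common divisor of the $a_C$, with $g=0$ if they all vanish or if there are none.

\begin{maintheorem}\label{B}
For every $\gamma$ and every $\ell$,
\[
\PI(\gr_\gamma)=\frac{\ell}{\gcd(\ell,2g,z)}\cdot\PI(\yl),
\]
where
\begin{equation}\label{eq:z}
z=\begin{cases}
\sum_C a_C & \text{if } r'=0;\\
\ell/2 & \text{if $r'>0$, $\ell\equiv 2\!\!\pmod 4$, and $L_{\rm row}$, $L_{\rm col}$ are both odd};\\
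\ell/2 & \text{if $r'>0$, $\ell\equiv 0\!\!\pmod 4$, and both parities occur among the $m_C$};\\
0&\text{otherwise}.
\end{cases}
\end{equation}
In particular, the PI degree is $\ell^{\frac{N-r}{2}+1}/\gcd(\ell,g)$ when $\ell$ is odd. Furthermore, $\ker M_\lambda\subseteq\one^\perp$ if and only if $g=0$.
\end{maintheorem}

Every positive integer occurs as $g$, so the small primes really matter. For instance, $\oh_q(G_{3,8}(\K))_{[134]}$ has PI degree $3^6$ when $\ell=3$, whereas \cite[Theorem 2]{BLR}, with its hypothesis as printed, would give $3^7$ (Example \ref{ex:bad}). For the Grassmannian itself we obtain the following.

\begin{maintheorem}\label{C}
Let $d=\gcd(m,n)$ and $N=m(n-m)$. The PI degree of $\gr$ is given by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cc}
 & n/d\text{ odd} & n/d\text{ even}\\ \hline
\ell\text{ odd} & \ell^{\frac N2} & \ell^{\frac{N-d}{2}+1}\\
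\ell\equiv2\pmod4 & 2^{\lfloor\frac{n-1}{2}\rfloor}(\ell/2)^{\frac N2} & 2^{\frac n2}(\ell/2)^{\frac{N-d}{2}+1}/\gcd(2,d)\\
\ell\equiv0\pmod4 & 2^{\frac{n-d}{2}}(\ell/2)^{\frac N2} & 2^{\frac n2}(\ell/2)^{\frac{N-d}{2}+1}/\gcd(2,d)
\end{array}
\]
\end{maintheorem}

The first row is \cite[Theorem 3]{BLR}, where the comparison of $2$-adic valuations should be between $m$ and $n-m$.

The method is not special to type $A$. Consider a symmetrisable Kac--Moody algebra with weight lattice $P$, Weyl group $W$ and simple roots $\alpha_i$, where $(\alpha_i,\alpha_i)=2d_i$. Let $\ell_i$ be the order of $q^{2d_i}$. For $w\in W$ with reduced word $(i_1,\dots,i_N)$, put $I_w=\{i_1,\dots,i_N\}$ and $Q_w=\bigoplus_{i\in I_w}\Z\alpha_i$, and define
\begin{align}
Z_\ell(w)&=\{\nu\in Q_w : (\mu+w\mu,\nu)\in\ell\Z\text{ and }\ell_i(\alpha_i,\nu)\in\ell\Z\text{ for all }\mu\in P,\ i\in I_w\},\label{eq:Z}\\
\pi_\ell(w)&=\Big([Q_w:Z_\ell(w)]\ \frac{\ell_{i_1}\cdots\ell_{i_N}}{\prod_{i\in I_w}\ell_i}\Big)^{1/2}.\nonumber
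\end{align}
The index is computed in a lattice of rank $|I_w|$, however long $w$ is. The algebras in the next statement are defined in Section \ref{sec:general}.

\begin{maintheorem}\label{D}
\begin{enumerate}
\item Let $\Lambda$ be a dominant weight with stabiliser $W_\Lambda$, and let $w$ have minimal length in $wW_\Lambda$. For every $\K$ and every $\ell$, the quantum Schubert variety $\bigoplus_{c\ge0}V_w(c\Lambda)^*$ is a PI domain of PI degree $\kappa\,\pi_\ell(w)$. Here $\kappa$ is the order of the character $\nu\mapsto q^{(\Lambda,\nu)}$ of $Z_\ell(w)$.
\item Let $w\in W$ and suppose that $q^{2d_i}\ne1$ for all $i\in I_w$. Then the quantum Schubert cell $U_q[w]$ has PI degree $\pi_\ell(w)$.
\end{enumerate}
\end{maintheorem}

Theorem \ref{thm:multi} gives the version for multi-homogeneous coordinate rings. In finite type, and for odd $\ell$ outside a set of bad primes, degrees of algebras of this kind go back to De Concini, Kac and Procesi \cite{DKP,DP2}. Beck \cite{Beck} treated even $\ell$ for the whole quantised enveloping algebra. Over $\Q$, the link between the kernel of the commutation matrix and the kernel of $1+w$ is in work of Bell, Casteels and Launois \cite{BCL1,BCL2}. Recently, Song and Zhang \cite{SZ} bounded the primes dividing the invariant factors of a related matrix. Our main step, Proposition \ref{prop:key}, is an exact form of this link over $\Z/\ell\Z$ for every $\ell$.

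Section \ref{sec:setting} recalls the reduction to quantum affine spaces. Section \ref{sec:roots} contains the computation for sequences of roots, and Section \ref{sec:diagrams} makes it explicit for diagrams. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section \ref{sec:grass}, and Theorem \ref{D} in Section \ref{sec:general}.

\section{Quantum Schubert varieties and quantum affine spaces}\label{sec:setting}

\subsection{The PI setting}

Congruences are modulo $\ell$ unless stated otherwise. For a skew-symmetric matrix $M\in M_N(\Z)$, let $\ker_\ell M$ be its kernel on $(\Z/\ell\Z)^N$. If its nonzero invariant factors are $h_1,h_1,\dots,h_s,h_s$, we set
\begin{equation}\label{eq:deg}
\deg_\ell M:=\Big(\frac{\ell^N}{|\ker_\ell M|}\Big)^{1/2}=\prod_{i=1}^s\frac{\ell}{\gcd(h_i,\ell)}.
\end{equation}
This is the PI degree of the quantum affine space with relations $T_iT_j=q^{M_{ij}}T_jT_i$, and of the corresponding quantum torus; see \cite[Proposition 7.1]{DP1} and \cite[Lemma 3.1]{BLR}. Adjoining one variable has the following effect.

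\begin{lemma}\label{lem:ext}
Let $v\in\Z^N$, and let $\kappa$ be the order of the subgroup $v^T\ker_\ell M$ of $\Z/\ell\Z$. Then
$\deg_\ell\left(\begin{smallmatrix}M&-v\\ v^T&0\end{smallmatrix}\right)=\kappa\deg_\ell M$.
\end{lemma}

\begin{proof}
We work over $\Z/\ell\Z$ and put $K=\ker_\ell M$. We must count the pairs $(x,c)$ with $Mx=cv$ and $v^Tx=0$. As $M$ is skew-symmetric, its image is the annihilator of $K$. So $cv$ lies in the image if and only if $\kappa\mid c$. Choose $x_1$ with $Mx_1=\kappa v$. Then $\kappa v^Tx_1=x_1^TMx_1=0$. The elements killed by $\kappa$ form the unique subgroup of order $\kappa$, so $v^Tx_1\in v^TK$. Hence, for each of the $\ell/\kappa$ values $c=j\kappa$, exactly $|K|/\kappa$ elements $x\in jx_1+K$ satisfy $v^Tx=0$. The kernel therefore has order $\ell|K|/\kappa^2$.
\end{proof}

We use the erasing of derivations, due to Haynal \cite{Haynal}, in the form given by Leroy and Matczuk.

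\begin{theorem}[{\cite[Theorem 7]{LM}}]\label{thm:LM}
Let $A=\K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$ be an iterated Ore extension with $\K$-linear $\sigma_k$ and $\delta_k$. Suppose that $\sigma_k(x_j)=q_{kj}x_j$ for $j<k$, where the $q_{kj}$ are roots of unity, and that $\delta_k\sigma_k=q_k\sigma_k\delta_k$ with $q_k\in\K^*\setminus\{1\}$. Then $A$ is PI, and its PI degree is that of the quantum affine space with relations $T_kT_j=q_{kj}T_jT_k$.
\end{theorem}

\subsection{Diagrams and their matrices}

A \emph{diagram} $D$ is a rectangular grid of black and white boxes. Number its white boxes $1,\dots,N$, reading the rows from top to bottom and each row from left to right. The skew-symmetric matrix $M(D)$ has entry $1$ in position $(j,k)$, $j<k$, if boxes $j$ and $k$ share a row or a column, and entry $0$ there otherwise. Its \emph{extended matrix} is
$M(D)^E=\left(\begin{smallmatrix}M(D)&-\one\\ \one^T&0\end{smallmatrix}\right)$.
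We write $M_\lambda$ for the matrix of the $m\times(n-m)$ diagram whose white boxes form $Y_\lambda$.

\begin{proposition}[{\cite[Proposition 2.5]{BLR}}]\label{prop:reduction}
For every $\ell$, we have $\PI(\yl)=\deg_\ell M_\lambda$ and $\PI(\gr_\gamma)=\deg_\ell M_\lambda^E$.
\end{proposition}

We recall why no condition on $\ell$ is needed. For every $q\neq0$, inverting $\gamma$ in $\gr_\gamma$ gives $\oh_{q^{-1}}(Y_\lambda)[y^{\pm1};\sigma]$, where $\sigma$ multiplies each generator by $q$ (\cite[Theorem 3.1.6]{LR}, \cite[Theorem 2.4]{BLR}). If $q^2\ne1$, Theorem \ref{thm:LM} erases the derivations. If $q^2=1$, they vanish, being multiples of $q-q^{-1}$. Changing the sign of $M_\lambda$ or of $\one$ does not affect $\deg_\ell$.

\section{PI degree of quantum affine spaces associated to sequences of roots}\label{sec:roots}

\subsection{Generating sequences}

Fix a symmetrisable generalised Cartan matrix with finite index set $I$ and symmetrising integers $d_i>0$. Let $P$ be a weight lattice for it. It contains linearly independent simple roots $\alpha_i$, and weights $\varpi_i$ with $\langle\varpi_i,\alpha_j^\vee\rangle=\delta_{ij}$. Put $Q=\bigoplus_i\Z\alpha_i$. The pairing $P\times Q\to\Z$ given by $(\mu,\alpha_i)=d_i\langle\mu,\alpha_i^\vee\rangle$ is invariant under the Weyl group $W$ and symmetric on $Q$. For a real root $\beta$, put
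\[
d_\beta=\tfrac12(\beta,\beta),\qquad \ell_\beta=\ell/\gcd(\ell,2d_\beta),
\]
so that $(\mu,\beta)=d_\beta\langle\mu,\beta^\vee\rangle$. We write $\ell_i=\ell_{\alpha_i}$. The lattice
\[
Q^\sharp=\bigoplus_{i\in I}\Z\,\ell_i\alpha_i\ \supseteq\ \ell Q
\]
is familiar from Lusztig's quantum Frobenius map \cite{Lusztig}. Evaluating at the $\varpi_i$ shows that, for $\eta\in Q$,
\begin{equation}\label{eq:sharp}
\eta\in Q^\sharp\iff 2(\mu,\eta)\equiv0\text{ for all }\mu\in P.
\end{equation}

A sequence $\beta_1,\dots,\beta_N$ of real roots is \emph{generating} if the reflections $s_{\beta_k}$ generate $W$. Repetitions are allowed.

\begin{lemma}\label{lem:span}
For every generating sequence, $\sum_k\Z\,\ell_{\beta_k}\beta_k=Q^\sharp$.
\end{lemma}

\begin{proof}
Call the left-hand side $Q'$. For real roots $\alpha,\beta$ we have
$2d_\alpha\ell_\beta\langle\beta,\alpha^\vee\rangle=2d_\beta\ell_\beta\langle\alpha,\beta^\vee\rangle\equiv0$.
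So $\ell_\alpha$ divides $\ell_\beta\langle\beta,\alpha^\vee\rangle$, that is, $s_\alpha(\ell_\beta\beta)\in\ell_\beta\beta+\Z\,\ell_\alpha\alpha$. It follows that $Q'$ is stable under each $s_{\beta_k}$, and hence under $W$.

For each conjugacy class of reflections, there is a homomorphism $W\to\{\pm1\}$ equal to $-1$ on that class and to $1$ on all other reflections. Thus every class contains some $s_{\beta_k}$, and every real root is $W$-conjugate to some $\beta_k$. Therefore $Q'$ is the span of the $\ell_\beta\beta$ over all real roots $\beta$. This does not depend on the sequence, and the simple roots form a generating sequence.
\end{proof}

Fix a generating sequence and put $w=s_{\beta_1}\cdots s_{\beta_N}$. Let $U$ be the upper triangular matrix with $U_{kk}=d_{\beta_k}$ and $U_{kj}=(\beta_k,\beta_j)$ for $k<j$. The matrix of the sequence is
\[
M=U-U^T.
\]
Define $B:\Z^N\to Q$ and $B^*:P\to\Z^N$ by $Bx=\sum_kx_k\beta_k$ and $(B^*\mu)_k=(\mu,\beta_k)$. Then
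\begin{equation}\label{eq:MU}
M=2U-B^*B.
\end{equation}

\subsection{The kernel modulo $\ell$}

\begin{proposition}\label{prop:key}
Let $\nu\in Q$ and $\Lambda\in P$. The system
\begin{equation}\label{eq:system}
Bx\equiv\nu\pmod{\ell Q},\qquad Mx\equiv B^*\Lambda
\end{equation}
has a solution $x\in\Z^N$ if and only if
\begin{enumerate}[(i)]
\item $\ell_i(\nu+\Lambda,\alpha_i)\equiv0$ for all $i\in I$, and
\item $\big(\mu,\,(1+w)\nu+(w-1)\Lambda\big)\equiv0$ for all $\mu\in P$.
\end{enumerate}
In that case the number of solutions modulo $\ell$ is
$\prod_{k=1}^N(\ell/\ell_{\beta_k})\big/\prod_{i\in I}(\ell/\ell_i)$.
\end{proposition}

\begin{proof}
Put $\xi=\nu+\Lambda$, and define $p\in\Z^N$ by
$p_k=\langle s_{\beta_{k+1}}\cdots s_{\beta_N}\xi,\beta_k^\vee\rangle$.
By descending induction, $s_{\beta_k}\cdots s_{\beta_N}\xi=\xi-\sum_{j\ge k}p_j\beta_j$. Hence
$d_{\beta_k}p_k=(\xi,\beta_k)-\sum_{j>k}p_j(\beta_j,\beta_k)$. We have recovered the classical expression for a product of reflections (compare \cite{Howlett}):
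\begin{equation}\label{eq:p}
Bp=\xi-w\xi,\qquad Up=B^*\xi.
\end{equation}

Suppose that the first congruence of \eqref{eq:system} holds. By \eqref{eq:MU} and \eqref{eq:p}, the second then reads $2Ux\equiv Up$. The $j^{\mathrm{th}}$ column of $U$ is divisible by $d_{\beta_j}$, so $U=U'\operatorname{diag}(d_{\beta_1},\dots,d_{\beta_N})$ with $U'$ integral and unitriangular. Thus \eqref{eq:system} is equivalent to $Bx\equiv\nu \pmod{\ell Q}$ together with
\begin{equation}\label{eq:diag}
2d_{\beta_k}x_k\equiv d_{\beta_k}p_k\qquad(1\le k\le N).
\end{equation}

We first solve \eqref{eq:diag}. We have $d_{\beta_k}p_k=(\xi,\beta'_k)$, where $\beta_k'=s_{\beta_N}\cdots s_{\beta_{k+1}}\beta_k$. So \eqref{eq:diag} is soluble if and only if $(\xi,\ell_{\beta_k}\beta_k')\equiv0$ for all $k$. The roots $\beta'_k$ again form a generating sequence, and $\ell_{\beta'_k}=\ell_{\beta_k}$. By Lemma \ref{lem:span}, this condition is (i).

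Assume (i), and let $x$ solve \eqref{eq:diag}. The solutions of \eqref{eq:diag} form the coset $x+\bigoplus_k\ell_{\beta_k}\Z$, and $B$ maps this coset onto $Bx+Q^\sharp$ by Lemma \ref{lem:span}. Hence \eqref{eq:system} is soluble if and only if $Bx-\nu\in Q^\sharp$. For $\mu\in P$, equations \eqref{eq:diag} and \eqref{eq:p} give
\[
2(\mu,Bx)=\sum_k2d_{\beta_k}x_k\langle\mu,\beta_k^\vee\rangle\equiv\sum_kd_{\beta_k}p_k\langle\mu,\beta_k^\vee\rangle=(\mu,Bp)=(\mu,\xi-w\xi).
\]
Therefore $2(\mu,Bx-\nu)\equiv-\big(\mu,(1+w)\nu+(w-1)\Lambda\big)$. By \eqref{eq:sharp}, the condition $Bx-\nu\in Q^\sharp$ is (ii).

Finally, the solutions modulo $\ell$ form a coset of the kernel of the surjection $\bigoplus_k\ell_{\beta_k}\Z/\ell\Z\to Q^\sharp/\ell Q$ induced by $B$. This kernel has the stated order.
\end{proof}

Now let $\Lambda_1,\dots,\Lambda_t\in P$, where $t\geq0$, and write $\Lambda_c=\sum_bc_b\Lambda_b$ for $c\in\Z^t$. Let $H$ be the $N\times t$ matrix with columns $B^*\Lambda_b$, and put
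\[
\widetilde M=\begin{pmatrix}M&-H\\H^T&0\end{pmatrix}.
\]
Let $\Xi\subseteq Q\oplus\Z^t$ be the lattice of pairs $(\nu,c)$ such that
\begin{equation}\label{eq:Xi}
\ell_i(\nu+\Lambda_c,\alpha_i)\equiv0,\qquad
\big(\mu,(1+w)\nu+(w-1)\Lambda_c\big)\equiv0,\qquad
(\Lambda_b,\nu)\equiv0
\end{equation}
for all $i\in I$, $\mu\in P$ and $1\le b\le t$.

\begin{theorem}\label{thm:lattice}
For every generating sequence and every $\ell\ge1$,
\[
(\deg_\ell\widetilde M)^2=[Q\oplus\Z^t:\Xi]\ \frac{\ell_{\beta_1}\cdots\ell_{\beta_N}}{\prod_{i\in I}\ell_i}.
\]
\end{theorem}

\begin{proof}
A pair $(x,c)$ lies in $\ker_\ell\widetilde M$ if and only if $Mx\equiv B^*\Lambda_c$ and $(\Lambda_b,Bx)\equiv0$ for all $b$. By Proposition \ref{prop:key}, the map $(x,c)\mapsto(Bx,c)$ sends $\ker_\ell\widetilde M$ onto $\Xi/\ell(Q\oplus\Z^t)$, with fibres of the size given there. Thus
\[
|\ker_\ell\widetilde M|=\frac{\ell^{|I|+t}}{[Q\oplus\Z^t:\Xi]}\cdot\frac{\prod_k(\ell/\ell_{\beta_k})}{\prod_i(\ell/\ell_i)},
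\]
and \eqref{eq:deg} gives the result.
\end{proof}

Define $Z_\ell(w)\subseteq Q$ by \eqref{eq:Z}, with $I$ and $Q$ in place of $I_w$ and $Q_w$. Since $(1+w)P=(1+w^{-1})P$, we have $Z_\ell(w)=Z_\ell(w^{-1})$, and this lattice is $\Xi$ when $t=0$.

\begin{corollary}\label{cor:lattice}
We have
\[
(\deg_\ell M)^2=[Q:Z_\ell(w)]\ \frac{\ell_{\beta_1}\cdots\ell_{\beta_N}}{\prod_{i\in I}\ell_i}.
\]
If $t=1$, then $\deg_\ell\widetilde M=\kappa\deg_\ell M$, where $\kappa$ is the order of the image of $(\Lambda_1,Z_\ell(w))$ in $\Z/\ell\Z$.
\end{corollary}

\begin{proof}
The first formula is the case $t=0$ of the theorem. By Proposition \ref{prop:key}, $B$ maps $\ker_\ell M$ onto $Z_\ell(w)/\ell Q$. Since $(B^*\Lambda_1)^Tx=(\Lambda_1,Bx)$, the second formula follows from Lemma \ref{lem:ext}.
\end{proof}

\section{Matrices associated to diagrams and their extended matrices}\label{sec:diagrams}

Let $D$ be a diagram. Label its rows $1,2,\dots$ from bottom to top, and continue the labelling on its columns from left to right. Let $t_k$ be the transposition of the row label and the column label of the $k^{\mathrm{th}}$ white box, and put
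\[
\tau=t_1t_2\cdots t_N.
\]
Applying the factors from right to left amounts to following a pipe. The pipe enters at the right end of a row or at the bottom of a column, travels leftwards or upwards, and turns at each white box. So $\tau$ is the \emph{toric permutation} of \cite{BCL1,BLR}.

Form the bipartite graph whose vertices are the rows and columns containing a white box, and whose edges are the white boxes. We call $D$ \emph{connected} if this graph is connected and has an edge. In that case, let the graph have $L_{\rm row}$ row vertices and $L_{\rm col}$ column vertices, and view $\tau$ as a permutation of these $L$ vertices.

Let $r$ and $r'$ count all its cycles of even and odd length, respectively. Define $a_C$, $m_C$ and $g$ as in the introduction, with the set of row labels in place of $\gamma$. Define $u$, $f$ and $z$ by \eqref{eq:uf} and \eqref{eq:z}.

\begin{theorem}\label{thm:diagram}
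Let $D$ be a connected diagram with $N$ white boxes, and let $\ell\geq1$.
\begin{enumerate}
\item $\deg_\ell M(D)$ is given by the right-hand side of \eqref{eq:A}.
\item $M(D)$ has $(N-r)/2$ pairs of nonzero invariant factors. Of these, $u$ equal $1$, $f$ equal $4$, and the others equal $2$.
\item $\deg_\ell M(D)^E=\kappa\deg_\ell M(D)$, where $\kappa=\ell/\gcd(\ell,2g,z)$.
\item The integral kernel of $M(D)$ is contained in $\one^\perp$ if and only if $g=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $P=\Z^L$ with its standard form and with a basis $(\epsilon_j)$ indexed by the vertices. Take the root system of type $A_{L-1}$, so that $Q$ consists of the vectors with sum $0$. To the $k^{\mathrm{th}}$ white box, in row $i$ and column $j$, attach $\beta_k=\epsilon_i-\epsilon_j$. This sequence is generating because $D$ is connected. Its matrix is $M(D)$, and $w=\tau$. The weight $\Lambda=\sum_{i\text{ a row}}\epsilon_i$ satisfies $B^*\Lambda=\one$.

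Put $\ell'=\ell/\gcd(\ell,2)$. The group $K=Z_\ell(\tau)/\ell Q$ consists of the $\nu\in(\Z/\ell\Z)^L$ such that
\[
\sum_j\nu_j=0,\qquad \nu_{\tau(j)}=-\nu_j,\qquad \ell'(\nu_i-\nu_j)=0\qquad\text{for all }i,j.
\]
The last condition is vacuous for odd $\ell$. For even $\ell$, it says that all entries have the same parity. Corollary \ref{cor:lattice} gives
\begin{equation}\label{eq:typeA}
(\deg_\ell M(D))^2=\frac{\ell^{L-1}\,\ell'^{\,N-L+1}}{|K|},\qquad \kappa=|(\Lambda,K)|.
\end{equation}

On a cycle $C$ of even length, the entries of $\nu$ are alternately $\theta_C$ and $-\theta_C$. On a cycle of odd length, they all equal one element $\theta_C$ with $2\theta_C=0$. With a suitable choice of starting point on each cycle of even length,
\[
\sum_j\nu_j=\sum_{|C|\text{ odd}}\theta_C,\qquad
(\Lambda,\nu)=\sum_{|C|\text{ even}}a_C\theta_C+\sum_{|C|\text{ odd}}m_C\theta_C.
\]

If $\ell$ is odd, then $\theta_C=0$ for $|C|$ odd, and the other $\theta_C$ are free. So $|K|=\ell^r$, and $(\Lambda,K)$ is generated by $g$. As $g$ divides $z$ here, $\gcd(\ell,2g,z)=\gcd(\ell,g)$. This proves (1) and (3) for odd $\ell$.

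Let $\ell$ be even. Let $K_0\subseteq K$ be the subgroup on which $\theta_C=0$ for $|C|$ odd and $\theta_C$ is even for $|C|$ even. Then $|K_0|=\ell'^{\,r}$, and $(\Lambda,K_0)$ is generated by $2g$. Note that $r'\equiv L\pmod 2$. There are three cases.
\begin{enumerate}[(a)]
\item Suppose that $r'=0$, so that $L$ is even. Then $[K:K_0]=2$. The other coset contains the vector with all $\theta_C=1$, on which $\Lambda$ takes the value $\sum_Ca_C$.

\item Suppose that $r'>0$ and $\ell\equiv2\pmod4$. The elements of $K$ with even entries form $K_0$. An element with odd entries has $\theta_C=\ell/2$ on all cycles of odd length, and this forces $r'$ to be even. So $K=K_0$ if $L$ is odd. If $L$ is even, then $[K:K_0]=2$ and the other coset contains $(\ell/2,\dots,\ell/2)$. On this vector $\Lambda$ takes the value $L_{\rm row}\,\ell/2$.

\item Suppose that $r'>0$ and $4\mid\ell$. Then all entries are even, and $K=K_0\oplus K_1$. Here $K_1$ consists of the vectors equal to $\ell/2$ on an even number of cycles of odd length and to $0$ elsewhere. We have $|K_1|=2^{r'-1}$. The group $(\Lambda,K_1)$ is $\{0,\ell/2\}$ if both parities occur among the $m_C$, and is zero otherwise.
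\end{enumerate}
In each case $(\Lambda,K)$ is generated by $2g$ and $z$, which proves (3). By \eqref{eq:typeA}, the quotient $(\deg_\ell M(D))^2/\ell'^{\,N-r}$ equals $2^{L-2}=2^{2u}$ in case (a), $2^{2u}$ in case (b), and $2^{L-r'}=2^{2(u-f)}$ in case (c). Since $f=0$ in case (a), this proves (1).

For (2), compare (1) with \eqref{eq:deg}. Odd primes $\ell$ show that there are $s=(N-r)/2$ factors $h_i$, and that all are powers of $2$. The case $\ell=2$ shows that exactly $u$ of them equal $1$. For $\ell=2^j$ with $j\ge2$, we obtain $\prod_i\gcd(h_i,2^j)=2^{s-u+f}$. This does not depend on $j$, so every $h_i$ divides $4$. Then exactly $f$ of them equal $4$.

By (2), for odd $\ell$ the group $\ker_\ell M(D)$ is the reduction of the integral kernel. So the integral kernel lies in $\one^\perp$ if and only if $\one^T\ker_\ell M(D)=0$ for all odd $\ell$. By Lemma \ref{lem:ext} and (3), this means that $g=0$, which proves (4).
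\end{proof}

\begin{remark}\label{rem:components}
The theorem settles arbitrary diagrams. After reordering the boxes, $M(D)$ is the direct sum of the matrices of the connected components of $D$. So its invariant factors lie in $\{1,2,4\}$, and $\deg_\ell M(D)$ is the product over the components. By Lemma \ref{lem:ext}, the factor $\kappa$ for $M(D)^E$ is the least common multiple of the factors of the components.

Launois, Lopes and Rogers \cite[Section 4.3]{LLR} showed that the quotient of quantum matrices by the Cauchon ideal of a Cauchon--Le diagram $D$ has PI degree $\deg_\ell M(D)$. Theorem \ref{thm:diagram} therefore makes their formula explicit for even $\ell>2$ as well.
\end{remark}

\section{Quantum Schubert varieties in the Grassmannian}\label{sec:grass}

\subsection{Partition subalgebras and quantum Schubert varieties}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The $m\times(n-m)$ diagram with white boxes $Y_\lambda$ is connected. By Proposition \ref{prop:reduction} and Theorem \ref{thm:diagram}, it suffices to compare its toric permutation $\tau$ with $\tau_\gamma$ (see also \cite[Proposition 3.7]{BLR}).

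The south-east border of $Y_\lambda$ extends to a path of $n$ steps between the south-west and north-east corners of the rectangle. Counted from the north-east, its vertical steps are $\gamma_1,\dots,\gamma_m$. A pipe runs straight through the black boxes until it meets this path. Inside $Y_\lambda$ the pipes do not cross, so the pipe through the $j^{\mathrm{th}}$ step from the south-west leaves at the label $j$. Hence
\[
\tau(i)=n+1-\gamma_{m+1-i}\quad(1\le i\le m),\qquad
\tau(m+j)=n+1-\gamma'_{n-m+1-j}\quad(1\le j\le n-m).
\]
The relabelling $j\mapsto n+1-j$ therefore turns $\tau$ into $\tau_\gamma$. It turns the set of row labels into $\{n-m+1,\dots,n\}=\tau_\gamma^{-1}(\gamma)$. Replacing this set by $\gamma$ shifts it one place along each cycle, which changes neither $m_C$ nor $a_C$.

Finally, $\gamma_i=n-m+i$ exactly when $\lambda_i=0$, and $\gamma'_j=j$ exactly when $j\le n-m-\lambda_1$. So the fixed points of $\tau_\gamma$ are precisely the empty rows and columns, which are not vertices of the graph.
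\end{proof}

\begin{example}\label{ex:bad}
Let $j\ge3$ and $\gamma=[1,3,4,\dots,j+1]$ in $\oh_q(G_{j,2j+2}(\K))$. Then $\lambda=(j+2,j+1,\dots,j+1)$, and $\tau_\gamma$ is the single cycle
\[
(1,\ 2,\ j+2,\ 2j+2,\ j+1,\ 2j+1,\ j,\ 2j,\ \dots,\ 3,\ j+3).
\]
All $j$ elements of $\gamma$ are in odd positions, so $g=j$. (The values $g=1$ and $g=2$ occur for $[1]$ in $G_{1,2}$ and $[13]$ in $G_{2,6}$.) The PI degree of the Schubert variety is $\ell/\gcd(\ell,j)$ times that of $\yl$.

For $j=3$ we have $N=13$, and the kernel of $M_\lambda$ is spanned by the filling
\[
\begin{array}{rrrrr}1&0&0&-1&1\\0&1&0&0\\0&0&1&0\end{array}
\]
whose entries add up to $3$. At $\ell=3$ the PI degree is thus $3^6$, although $\ker M_\lambda\not\subseteq\one^\perp$. The hypothesis printed in \cite[Theorem 2]{BLR} is that the least prime factor of $\ell$ exceeds $\min\{m,n,2\}$. It holds here, so it has to be replaced by the stronger one used in \cite[Theorem 5.10]{BLR}. Taking $j$ prime shows that the bound used there cannot be lowered.
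\end{example}

\begin{remark}
Mark the elements of $\gamma$ on the cycles of $\tau_\gamma$, now including the fixed points. This produces a multiset of primitive binary necklaces, and by the Gessel--Reutenauer bijection \cite{GR} each such multiset arises from exactly one triple $(m,n,\gamma)$, if we allow $0\le m\le n$. In these terms, $\ker M_\lambda\subseteq\one^\perp$ if and only if every necklace of even length has alternating sum $0$.
\end{remark}

\subsection{Quantum Grassmannians}

\begin{proof}[Proof of Theorem \ref{C}]
Take $\gamma=[1,\dots,m]$. Then $L=n$, and $\tau_\gamma$ is addition of $m$ modulo $n$. Its cycles are the $d$ residue classes modulo $d$. Each has length $n/d\geq 2$ and contains $m/d$ elements of $\gamma$.

Suppose that $n/d$ is odd. Then $r=0$, $r'=d$, $g=0$ and $u-f=(n-d)/2$. All the $m_C$ are equal. Also $m$ and $n-m$ are not both odd, since otherwise $n$ would be even and $d$ odd. So $z=0$, the factor in Theorem \ref{B} is $1$, and Theorem \ref{A} gives the first column.

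Suppose that $n/d$ is even, so that $m/d$ is odd. Then $r=d$, $r'=0$, $u=n/2-1$ and $f=0$. A cycle consists of the numbers $i+jd$ with $0\le j<n/d$, for a fixed $1\le i\le d$, and each step changes the parity of $j$. Its elements in $\gamma$ are those with $j<m/d$, so $a_C=1$. Hence $g=1$ and $z=d$. The factor in Theorem \ref{B} is $\ell/\gcd(\ell,2,d)$, which gives the second column.
\end{proof}

\section{Quantum Schubert varieties of arbitrary type}\label{sec:general}

\subsection{Demazure modules}

Consider the quantised enveloping algebra over $\Q(v)$ attached to the data of Section \ref{sec:roots}. Our conventions are that $K_i$ acts on the weight $\mu$ by $v^{(\mu,\alpha_i)}$ and that $\Delta(F_i)=F_i\otimes1+K_i\otimes F_i$. Then
\begin{equation}\label{eq:coproduct}
\Delta(F_i^{(e)})=\sum_{a+b=e}v^{-d_iab}\,F_i^{(a)}K_i^{b}\otimes F_i^{(b)}.
\end{equation}
For dominant $\Lambda$, take the $\Z[v^{\pm1}]$-form of the simple module of highest weight $\Lambda$ that is spanned by the canonical basis. Let $V(\Lambda)$ be its specialisation at $v=q$, a vector space over $\K$. Write $\eta_{w\Lambda}$ for the canonical basis element of weight $w\Lambda$. The \emph{Demazure module} $V_w(\Lambda)$ is generated from $\eta_{w\Lambda}$ by the divided powers $E_i^{(a)}$.

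Fix a reduced word $(i_1,\dots,i_N)$ for $w$. Put $w_k=s_{i_{k+1}}\cdots s_{i_N}$, and $F^{(a)}=F_{i_1}^{(a_1)}\cdots F_{i_N}^{(a_N)}$ for $a\in\N^N$. We use the following standard facts.
\begin{enumerate}[(F1)]
\item $V_w(\Lambda)$ is spanned by the vectors $F^{(a)}\eta_\Lambda$, and only finitely many of them are nonzero. Its weights lie in $w\Lambda+\sum_i\N\alpha_i$. We have $\eta_{w\Lambda}=F^{(m_1,\dots,m_N)}\eta_\Lambda$, where $m_k=\langle w_k\Lambda,\alpha_{i_k}^\vee\rangle\ge0$.
\item If $\langle w\Lambda,\alpha_i^\vee\rangle>0$, then $F_i\eta_{w\Lambda}\ne0$ in $V(\Lambda)$.
\item There is a module homomorphism $\iota:V(\Lambda+\Lambda')\to V(\Lambda)\otimes V(\Lambda')$ sending $\eta_{\Lambda+\Lambda'}$ to $\eta_\Lambda\otimes\eta_{\Lambda'}$.
\end{enumerate}
For (F1), see \cite[Section 3.2]{Kas2}. The spanning statement uses only the commutation relations between divided powers, so it holds after specialisation. For (F3), see \cite[25.1.2]{Lusztig}.

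Fact (F2) also holds for every $q$ and every $\K$. Indeed, for the canonical basis $(G(b))$, the coefficient of $G(\tilde f_ib)$ in $F_iG(b)$ is the quantum integer $[\varepsilon_i(b)+1]_i$; see \cite[Section 5.3]{Kas1} and \cite[14.3.2]{Lusztig}. When $G(b)=\eta_{w\Lambda}$ is as in (F2), we have $\varepsilon_i(b)=0$ and $\tilde f_ib\neq0$, so this coefficient is $1$.

Let $\Lambda_1,\dots,\Lambda_t$ be dominant weights. By \eqref{eq:coproduct} and (F1), $\iota$ maps $V_w(\Lambda+\Lambda')$ into $V_w(\Lambda)\otimes V_w(\Lambda')$. Its transpose makes
\[
R_w=\bigoplus_{c\in\N^t}V_w(\Lambda_c)^*
\]
into an algebra, the \emph{quantum Schubert variety}. Taking the $\Lambda_b$ to be a set of fundamental weights gives the multi-homogeneous coordinate ring of a Schubert variety in a partial flag variety. For generic $q$, these are the algebras of Soibelman and of Lakshmibai and Reshetikhin; see \cite{RZ}.

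Put $\Lambda=\Lambda_1+\dots+\Lambda_t$. The algebra $R_w$ depends only on the coset $wW_\Lambda$, so we take $w$ of minimal length in it. We apply Section \ref{sec:roots} to the Cartan matrix with index set $I_w$, keeping the lattice $P$, and to the generating sequence $\beta_k=\alpha_{i_k}$. In particular, $\Xi\subseteq Q_w\oplus\Z^t$ is defined by \eqref{eq:Xi}, with $i$ running over $I_w$.

\subsection{PI degree of quantum Schubert varieties}

\begin{theorem}\label{thm:multi}
For every field $\K$ and every $\ell$, the algebra $R_w$ is a PI domain, and
\[
\PI(R_w)^2=[Q_w\oplus\Z^t:\Xi]\ \frac{\ell_{i_1}\cdots\ell_{i_N}}{\prod_{i\in I_w}\ell_i}.
\]
\end{theorem}

The proof embeds $R_w$ in a quantum torus by a version of Feigin's homomorphism \cite{Ber}. It then looks at extreme terms, as is done for toric degenerations \cite{Caldero,RZ}.

\begin{proof}
By Theorem \ref{thm:lattice}, it suffices to show that $R_w$ is a PI domain of PI degree $\deg_\ell\widetilde M$.

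\emph{Step 1: the embedding.} Let $\mathcal T$ be the algebra with basis $T^{(a,c)}$, for $(a,c)\in\Z^N\oplus\Z^t$, and product
\[
T^{(a,c)}T^{(a',c')}=q^{(\Lambda_c,Ba')-a'^TUa}\,T^{(a+a',c+c')}.
\]
The exponent is bilinear, and its antisymmetrisation is the form with matrix $\widetilde M$. So $\mathcal T$ is a quantum torus of PI degree $\deg_\ell\widetilde M$. Define
\[
\Psi(\varphi)=\sum_{a\in\N^N}\varphi\big(F^{(a)}\eta_{\Lambda_c}\big)\,T^{(a,c)}\qquad\text{for }\varphi\in V_w(\Lambda_c)^*.
\]
By (F1), the sum is finite and $\Psi:R_w\to\mathcal T$ is injective.

Apply \eqref{eq:coproduct} to each factor of $F^{(e)}$, for $e\in\N^N$. In the term indexed by $a+a'=e$, the element $K_{i_k}^{a'_k}$ acts on a vector of weight $\Lambda_c-\sum_{j>k}a_j\alpha_{i_j}$. Therefore
\[
F^{(e)}(\eta_{\Lambda_c}\otimes\eta_{\Lambda_{c'}})=\sum_{a+a'=e}q^{(\Lambda_c,Ba')-a'^TUa}\,F^{(a)}\eta_{\Lambda_c}\otimes F^{(a')}\eta_{\Lambda_{c'}}.
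\]
This says that $\Psi$ is multiplicative. Hence $R_w$ is a PI domain with $\PI(R_w)\le\PI(\mathcal T)$.

\emph{Step 2: lowest exponents.} Order $\Z^{N+t}$ lexicographically. Let $S$ be the monoid of lowest exponents of the nonzero elements of $\Psi(R_w)$. We claim that $S$ generates the group $\Z^{N+t}$.

Let $\varphi\in V_w(\Lambda_b)^*$ be dual to the highest weight vector. Then $\Psi(\varphi)$ is the monomial whose exponent is the $(N+b)^{\mathrm{th}}$ standard basis vector.

Next fix $1\le k\le N$. We have $m_k=\langle w_k\Lambda,\alpha_{i_k}^\vee\rangle>0$, since otherwise deleting $s_{i_k}$ would give a shorter element of $wW_\Lambda$. By (F1) and (F2),
\[
F^{(0,\dots,0,1,m_{k+1},\dots,m_N)}\eta_\Lambda=F_{i_k}\eta_{w_k\Lambda}\ne0 .
\]
Choose $\varphi\in V_w(\Lambda)^*$, in degree $c=(1,\dots,1)$, that is nonzero on this vector and zero on all other weight spaces. If $a_1=\dots=a_k=0$, then $F^{(a)}\eta_\Lambda$ lies in $V_{w_k}(\Lambda)$. This module does not have the weight $w_k\Lambda-\alpha_{i_k}$, so $\varphi(F^{(a)}\eta_\Lambda)=0$. The lowest exponent of $\Psi(\varphi)$ thus has the form $(0,\dots,0,1,*,\dots,*)$, with the $1$ in position $k$.

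These $N+t$ elements of $S$ form a unitriangular matrix, which proves the claim.

\emph{Step 3: identities.} Let $p$ be a multilinear identity of $R_w$ in $h$ variables, and let $x_1,\dots,x_h\in S$. Choose elements of $\Psi(R_w)$ with lowest terms $T^{x_1},\dots,T^{x_h}$, and evaluate $p$ on them. The term of exponent $x_1+\dots+x_h$ in the result is $p(T^{x_1},\dots,T^{x_h})$, which therefore vanishes.

The image of $S$ in the finite group $(\Z/\ell\Z)^{N+t}$ is a subgroup, so by Step 2 it is the whole group. As the $T^{\ell x}$ are central units, $p$ vanishes on all monomials, and hence on $\mathcal T$. The PI degree of a prime PI algebra is the least $j$ for which the standard identity of degree $2j$ holds. So $\PI(\mathcal T)\le\PI(R_w)$.
\end{proof}

\subsection{Quantum Schubert cells and proof of Theorem \ref{D}}

For any $w\in W$ with reduced word $(i_1,\dots,i_N)$, now put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The \emph{quantum Schubert cell} $U_q[w]$ is the specialisation at $v=q$ of the $\Z[v^{\pm1}]$-algebra spanned by the dual PBW basis attached to these roots. The Levendorskii--Soibelman relations for this basis have coefficients in $\Z[v^{\pm1}]$ \cite[Theorem 4.27]{Kimura}. They present $U_q[w]$ as a $Q$-graded iterated Ore extension $\K[x_1]\cdots[x_N;\sigma_N,\delta_N]$. Here $x_k$ has degree $\beta_k$, and $\sigma_k(x_j)=q^{\pm(\beta_j,\beta_k)}x_j$ with a fixed sign that depends on conventions.

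\begin{proof}[Proof of Theorem \ref{D}]
For (1), the proof of Theorem \ref{thm:multi} with $t=1$ shows that the PI degree is $\deg_\ell\widetilde M$. This equals $\kappa\,\pi_\ell(w)$ by Corollary \ref{cor:lattice}.

For (2), the map $\delta_k$ is homogeneous of degree $\beta_k$, so $\delta_k\sigma_k=q^{\mp2d_{i_k}}\sigma_k\delta_k$. By Theorem \ref{thm:LM}, the PI degree is $\deg_\ell M$, where $M$ is the matrix of $\beta_1,\dots,\beta_N$. This sequence is generating for the index set $I_w$. Moreover $\ell_{\beta_k}=\ell_{i_k}$ and $s_{\beta_1}\cdots s_{\beta_N}=w^{-1}$. Since $Z_\ell(w^{-1})=Z_\ell(w)$, Corollary \ref{cor:lattice} gives $\deg_\ell M=\pi_\ell(w)$.
\end{proof}

\begin{example}
In type $E_8$, let $w=-1$ be the longest element, so that $N=120$ and $P=Q$. Then $Z_\ell(w)=Q$ for odd $\ell$, and $Z_\ell(w)=2Q$ for even $\ell$. Hence $\pi_\ell(w)$ is $\ell^{56}$ or $16(\ell/2)^{56}$, respectively. For $\Lambda=\sum_i\varpi_i$, the quantum flag variety $\bigoplus_cV(c\Lambda)^*$ has PI degree $\ell^{57}$ for odd $\ell$ and $16(\ell/2)^{57}$ for even $\ell$.
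\end{example}

\begin{remark}
In finite type, any sequence of roots is generating for the root subsystem that it generates. So Corollary \ref{cor:lattice} also computes $\deg_\ell$ for every principal submatrix of the matrix of a reduced word. These submatrices govern the Cauchon quotients of \cite{LLR}. We do not address whether, at a root of unity, those quotients agree with the specialisations of the generic quantum Richardson varieties.
\end{remark}

\end{document}
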